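\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\de}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Spacelike graphs on exterior domains]{Spacelike graphs on exterior domains via a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartolo, Caponio and Pomponio characterized the boundary data for which the prescribed mean curvature equation in the Minkowski spacetime has a spacelike solution on an exterior Lipschitz domain, vanishing at infinity. We give a short proof of their theorem which does not depend on the regularity theory of Bartnik and Simon. The main step is an explicit interior gradient bound, obtained by doubling the variables directly on a minimizer. It needs no approximating problems and no monotonicity formula.
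\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Spacelike hypersurfaces of prescribed mean curvature provide distinguished slicings of a spacetime, and for this reason they are a basic tool in general relativity (see \cite{MT}). In the Minkowski spacetime $\mathbb L^{n+1}$, the graph of a function $u$ with $|\nabla u|<1$ has mean curvature $H$ when
\[
\Q(u):=\dv\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=nH .
\]
Bartnik and Simon \cite{BS} solved the Dirichlet problem for this equation on bounded domains. Exterior domains were treated by Hong and Yuan \cite{HY} for $H=0$, and by Bartolo, Caponio and Pomponio \cite{BCP} for $H=H(x,u)$. The purpose of this note is to give a simpler proof of the main theorem of \cite{BCP}.

It is easy to minimize the associated functional under the constraint $|\nabla u|\le 1$. The difficulty is to show that the gradient of a minimizer stays away from the unit sphere. In \cite{BCP} this is deduced from two results of \cite{BS}. The first is the anti-peeling theorem \cite[Theorem 3.2]{BS}, by which a light segment in the graph cannot end at an interior point. The second, and much the harder, consists of the local estimates in the proof of \cite[Theorem 4.1]{BS}. To obtain them one solves smooth approximating Dirichlet problems, proves a monotonicity formula on the approximating graphs, and passes to the limit using integral bounds on second derivatives. Later work has reached unbounded curvatures \cite{BIMM,DM} and other boundary conditions \cite{Ma}, but there too the pointwise gradient bounds rest on integral estimates and monotonicity formulas.

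We replace the whole of this second part with one maximum principle computation, Proposition~\ref{grad}. It uses the doubling of variables of Ishii and Lions \cite{IL}; see also Andrews and Clutterbuck \cite{AC} for two-point gradient estimates for quasilinear equations. Our contribution is a test function close to the light cone which makes that method work for $\Q$. To our knowledge this argument is new. The remaining steps follow known lines, and we prove them as well. The minimization is that of \cite{BCP,BDP} in a lighter functional setting. Light segments are excluded by the comparison argument of \cite{BS}, with a slightly different barrier.

We now recall the setting of \cite{BCP}.

\begin{ass}\label{omega}
Let $n\ge3$ and let $\Omega\subset\R^n$ be the union of finitely many bounded Lipschitz domains\footnote{As usual, this means that near each boundary point the domain is the region on one side of a Lipschitz graph. It is the notion required by the trace and extension theorems used in \cite{BCP}.} whose closures are pairwise disjoint. We put $\Omega_c:=\R^n\setminus\overline\Omega$, so that $\partial\Omega_c=\partial\Omega$.
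\end{ass}

Given $\varphi\colon\partial\Omega\to\R$, the problem is
\begin{equation}\label{P}
\begin{cases}
\Q(u)=nH(x,u)&\text{in }\Omega_c,\\
u=\varphi&\text{on }\partial\Omega,\\
u(x)\to0&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
Here $H\colon\Omega_c\times\R\to\R$ is a Carath\'eodory function and, for some $s\in[1,\frac{2n}{n+2}]$ and some $h\in L^s(\Omega_c)\cap L^\infty_{\rm loc}(\Omega_c)$,
\begin{equation}\label{H}\tag{H}
n|H(x,t)|\le h(x)\qquad\text{for a.e. $x\in\Omega_c$ and every $t\in\R$.}
\end{equation}
With $2^*=2n/(n-2)$, the admissible functions form the set
\[
\X:=\big\{u\in C^{0,1}_{\rm loc}(\Omega_c)\cap L^{2^*}(\Omega_c):\ |\nabla u|\in L^2(\Omega_c),\ |\nabla u|\le1\text{ a.e.}\big\}.
\]
They are continuous up to $\partial\Omega$ by Lemma~\ref{space} below, and traces are always identified with their continuous representatives.

\begin{dfn}
A \emph{weak solution} of \eqref{P} is a function $u\in\X$ with trace $\varphi$ such that
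\begin{equation}\label{weak}
\int_{\Omega_c}\frac{\nabla u\cdot\nabla v}{\sqrt{1-|\nabla u|^2}}\de x+n\int_{\Omega_c}H(x,u)v\de x=0
\qquad\text{for every }v\in C^\infty_c(\Omega_c).
\end{equation}
It is \emph{spacelike} if $u\in C^1(\Omega_c)$ and $|\nabla u|<1$ everywhere in $\Omega_c$. The datum $\varphi$ is \emph{spacelike displacing in $\Omega_c$} if $|\varphi(x)-\varphi(y)|<|x-y|$ whenever $x,y\in\partial\Omega$ are distinct and the open segment between them lies in $\Omega_c$.
\end{dfn}

\begin{thm}[\cite{BCP}]\label{main}
Suppose that Assumption~\ref{omega} and \eqref{H} hold. Then the following are equivalent:
\begin{itemize}
\item[(a)] problem \eqref{P} has a spacelike weak solution;
\item[(b)] some $w\in\X$ has trace $\varphi$ and, if $\Omega$ is not convex, $\varphi$ is spacelike displacing in $\Omega_c$.
\end{itemize}
\end{thm}

\begin{rmk}\label{comments}
A few comments are in order.
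\begin{itemize}
\item[(1)] If $\Omega$ is convex, every segment with endpoints on $\partial\Omega$ lies in $\overline\Omega$, so every $\varphi$ is spacelike displacing in $\Omega_c$. The convex case therefore needs no separate treatment.
\item[(2)] The condition at infinity holds in the classical sense for every element of $\X$ (Lemma~\ref{space}).
\item[(3)] Apart from basic facts on Sobolev spaces, the proof quotes two textbook results, both stated in Section~\ref{s2}: the theorem on sums, and the De Giorgi--Nash estimate for linear equations. No result on the operator $\Q$ is assumed.
\end{itemize}
\end{rmk}

The following consequence is stated in \cite{BCP} for data with Lipschitz constant less than $1$.

\begin{cor}\label{cor}
Suppose that Assumption~\ref{omega} and \eqref{H} hold, and that $|\varphi(x)-\varphi(y)|<|x-y|$ for all distinct $x,y\in\partial\Omega$. Then \eqref{P} has a spacelike weak solution.
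\end{cor}

The equation $-\Q(u)=\varrho$ also governs the potential of a charge density $\varrho$ in Born--Infeld electrostatics (see \cite{BDP,BIMM}). Proposition~\ref{grad} is purely local, so it applies in that context too, wherever the density is bounded.

\section{Functional setting}\label{s2}

We write $\|\cdot\|_\beta$ for the norm of $L^\beta(\Omega_c)$, $B(x,\rho)$ for open balls, and $e_1,\dots,e_n$ for the standard basis of $\R^n$. Every $u\in\X$ is $1$-Lipschitz on each ball and on each segment contained in $\Omega_c$.

\begin{lem}\label{space}
\mbox{}
\begin{itemize}
\item[(1)] Every $u\in\X$ extends continuously to $\overline{\Omega_c}$ and tends to $0$ at infinity. In particular, $u$ is bounded and its trace is $u_{|\partial\Omega}$.
\item[(2)] If $u,w\in\X$ have the same trace, then $v:=u-w$, extended by zero, is $2$-Lipschitz on $\R^n$, and
\[
\|v\|_\beta\le C(n)\,(1+\|\nabla v\|_2)\qquad\text{for all }\beta\in[2^*,\infty].
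\]
\end{itemize}
\end{lem}

\begin{proof}
(1) Near a boundary point, a bi-Lipschitz change of variables turns $\Omega_c$ into a convex cylinder, on which a function with bounded gradient is Lipschitz. This gives the continuous extension. For $\rho>0$ and $|x|$ large, averaging over $B(x,\rho)$ gives
\[
|u(x)|\le\rho+|B(x,\rho)|^{-1/2^*}\|u\|_{L^{2^*}(B(x,\rho))}.
\]
Let $|x|\to\infty$ and then $\rho\to0$.

(2) The function $v$ is continuous on $\R^n$, vanishes on $\overline\Omega$, and is $2$-Lipschitz on segments contained in $\Omega_c$. Hence it is $2$-Lipschitz on $\R^n$. Applying the Sobolev inequality to the compactly supported functions $(|v|-\delta)^+$ and letting $\delta\to0$, we get $\|v\|_{2^*}\le C\|\nabla v\|_2$. Averaging over unit balls gives $\|v\|_\infty\le 2+C\|v\|_{2^*}$. The other exponents follow by interpolation.
\end{proof}

Next we describe the only local property of minimizers needed for the gradient bound. For $|p|<1$ and a symmetric matrix $X$, set
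\[
Q(p,X):=\frac1{\sqrt{1-|p|^2}}\left(\tr X+\frac{Xp\cdot p}{1-|p|^2}\right),
\]
so that $\Q(\psi)=Q(\nabla\psi,D^2\psi)$.

\begin{dfn}\label{visc}
Let $B$ be an open ball and $\Lambda>0$. We denote by $\V(B,\Lambda)$ the set of $1$-Lipschitz functions $u\colon B\to\R$ with the following property. If $\psi$ is $C^2$ near $x\in B$ and $|\nabla\psi(x)|<1$, then
\begin{align*}
\Q(\psi)(x)&\ge-\Lambda&&\text{whenever $u-\psi$ has a local maximum at $x$,}\\
\Q(\psi)(x)&\le\Lambda&&\text{whenever $u-\psi$ has a local minimum at $x$.}
\end{align*}
\end{dfn}

This is the inequality $|\Q(u)|\le\Lambda$ in the viscosity sense, tested only with spacelike functions. The class is invariant under $u\mapsto-u$. The rescaling $u\mapsto\rho^{-1}u(x_0+\rho\,\cdot)$ maps $\V(B(x_0,R\rho),\Lambda)$ to $\V(B(0,R),\rho\Lambda)$.

We close the section with the two quoted results, in the special cases we use.

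\begin{thm}[Theorem on sums, {\cite[Theorem 3.2]{CIL}}]\label{sums}
Let $u$ be continuous on an open set $U\subset\R^n$. Suppose that $u(x)-u(y)-\Psi(x,y)$ has a local maximum at $(\bar x,\bar y)\in U\times U$, and that $\Psi$ is $C^2$ near this point. Let $p=\nabla_x\Psi(\bar x,\bar y)$, $q=-\nabla_y\Psi(\bar x,\bar y)$, and let $A(\xi,\zeta)$ be the value of the quadratic form $D^2\Psi(\bar x,\bar y)$ on the vector $(\xi,\zeta)\in\R^{2n}$. Then for every $\kappa>0$ there are symmetric matrices $X,Y$ such that:
\begin{itemize}
\item[(1)] $X\xi\cdot\xi-Y\zeta\cdot\zeta\le A(\xi,\zeta)+\kappa(|\xi|^2+|\zeta|^2)$ for all $\xi,\zeta\in\R^n$;
\item[(2)] $(p,X)$ is a limit of pairs $(\nabla\psi_k(x_k),D^2\psi_k(x_k))$, where $\psi_k$ is $C^2$, $x_k\to\bar x$, and $u-\psi_k$ has a local maximum at $x_k$;
\item[(3)] the same holds for $(q,Y)$ at $\bar y$, with local minima in place of local maxima.
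\end{itemize}
\end{thm}

\begin{thm}[De Giorgi--Nash, {\cite[Theorem 8.24]{GT}}]\label{dgn}
Let $B'\Subset B$ be balls, let $a$ be a measurable field of symmetric matrices on $B$ with eigenvalues in $[1,L]$, and let $g\in L^\infty(B;\R^n)$. If $v\in W^{1,2}(B)$ weakly solves $\dv(a\nabla v)=\dv g$, then
\[
\|v\|_{C^{0,\alpha}(B')}\le C\big(\|v\|_{L^2(B)}+\|g\|_{L^\infty(B)}\big),
\]
where $\alpha\in(0,1)$ and $C$ depend only on $n,L,B,B'$.
\end{thm}

\section{Proofs of the main results}\label{s3}

Fix $w\in\X$ with trace $\varphi$, and let $\X_\varphi$ be the set of all elements of $\X$ with this trace. Put
\[
F(p):=1-\sqrt{1-|p|^2},\qquad G(x,t):=n\int_{w(x)}^tH(x,\tau)\de\tau,
\]
and consider
\[
\I(u):=\int_{\Omega_c}\big(F(\nabla u)+G(x,u)\big)\de x,\qquad u\in\X_\varphi.
\]
The function $F$ is convex on the closed unit ball, and
\begin{equation}\label{FG}
\tfrac12|p|^2\le F(p)\le|p|^2,\qquad |G(x,t)-G(x,t')|\le h(x)|t-t'|.
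\end{equation}

\begin{prop}\label{min}
The functional $\I$ is finite on $\X_\varphi$ and attains its minimum there.
\end{prop}

\begin{proof}
The conjugate exponent $s'$ of $s$ lies in $[2^*,\infty]$. By \eqref{FG} and Lemma~\ref{space},
\[
\int_{\Omega_c}|G(x,u)|\de x\le\|h\|_s\|u-w\|_{s'}\le C(1+\|\nabla u\|_2),
\]
with $C$ independent of $u$. Thus $\I$ is finite and $\I(u)\ge\frac12\|\nabla u\|_2^2-C(1+\|\nabla u\|_2)$.

Along a minimizing sequence $(u_k)_k$ the gradients are therefore bounded in $L^2$. By Lemma~\ref{space}, the functions $u_k-w$ are $2$-Lipschitz and bounded in $L^{2^*}\cap L^\infty$. Passing to a subsequence, $u_k\to u$ uniformly on bounded subsets of $\overline{\Omega_c}$ and $\nabla u_k\rightharpoonup\nabla u$ in $L^2$. The limit belongs to $\X_\varphi$, and $\int F(\nabla u)\le\liminf_k\int F(\nabla u_k)$ by convexity. Finally, for every $R>0$,
\begin{multline*}
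\int_{\Omega_c}|G(x,u_k)-G(x,u)|\de x\\
\le\|h\|_{L^1(\Omega_c\cap B(0,R))}\sup_{\Omega_c\cap B(0,R)}|u_k-u|+\|h\|_{L^s(\Omega_c\setminus B(0,R))}\|u_k-u\|_{s'}.
\end{multline*}
Letting $k\to\infty$ and then $R\to\infty$ shows that the left side tends to $0$. Hence $u$ is a minimizer.
\end{proof}

A standard truncation turns minimality into the viscosity inequalities.

\begin{lem}\label{minvisc}
Let $u$ minimize $\I$ on $\X_\varphi$. If $B\Subset\Omega_c$ is a ball and $h\le\Lambda$ a.e.\ in $B$, then $u\in\V(B,\Lambda)$.
\end{lem}

\begin{proof}
Suppose that $u-\psi$ has a local maximum at $x_0\in B$, that $|\nabla\psi(x_0)|<1$, and that $\Q(\psi)(x_0)<-\Lambda$. After adding $|x-x_0|^4$ and a constant to $\psi$, we have $u(x_0)=\psi(x_0)$, and there is a ball $B'\Subset B$ centred at $x_0$ such that
\[
|\nabla\psi|<1\ \text{ and }\ \Q(\psi)<-\Lambda\ \text{ on }\overline{B'},\qquad u<\psi\ \text{ on }\partial B'.
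\]
Take $0<\delta<\min_{\partial B'}(\psi-u)$. Let $\eta:=(u-\psi+\delta)^+$ in $B'$ and $\eta:=0$ elsewhere. Then $\eta$ is Lipschitz, has compact support in $B'$, and $\eta(x_0)>0$. Since $u-\eta=\min\{u,\psi-\delta\}$ in $B'$, we have $u-\eta\in\X_\varphi$. By minimality, \eqref{FG} and the convexity of $F$,
\begin{align*}
0\ge\I(u)-\I(u-\eta)&\ge\int_{\{\eta>0\}}\big(F(\nabla u)-F(\nabla\psi)-\Lambda\eta\big)\de x\\
&\ge\int_{B'}\big(DF(\nabla\psi)\cdot\nabla\eta-\Lambda\eta\big)\de x
=\int_{B'}\big(-\Q(\psi)-\Lambda\big)\eta\de x>0,
\end{align*}
a contradiction. At a local minimum the argument is symmetric, with $\eta=(\psi-u+\delta)^+$ and the competitor $u+\eta$.
\end{proof}

The next lemma is the comparison behind the anti-peeling theorem of \cite{BS}.

\begin{lem}\label{cone}
Let $u\in\V(B,\Lambda)$ and $B(y,\rho)\Subset B$. If $u(x)-u(y)<\rho$ for all $x\in\partial B(y,\rho)$, then $u(x)-u(y)<|x-y|$ whenever $0<|x-y|\le\rho$.
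\end{lem}

\begin{proof}
For $K>0$ let
\[
\psi_K(x):=\int_0^{|x-y|}\frac{K}{\sqrt{K^2+t^{2n}}}\de t.
\]
For $x\ne y$ we have $\psi_K(x)<|x-y|$, $|\nabla\psi_K(x)|<1$, and
\[
\Q(\psi_K)=\dv\left(K\frac{x-y}{|x-y|^{n+1}}\right)=-\frac{K}{|x-y|^{n+1}}.
\]
On $\partial B(y,\rho)$ the function $\psi_K$ is a constant which tends to $\rho$ as $K\to\infty$. So, for large $K$, the function $u-u(y)-\psi_K$ is nonpositive on this sphere and at $y$, while $\Q(\psi_K)<-\Lambda$ in $B(y,\rho)\setminus\{y\}$. By Definition~\ref{visc} it has no local maximum in the punctured ball. Hence $u-u(y)\le\psi_K$ on $\overline{B(y,\rho)}$.
\end{proof}

We come to the main estimate. It says that if the chords of the graph over segments of unit length are uniformly spacelike, then so are its tangent planes.

\begin{prop}\label{grad}
Let $u\in\V(B(0,6),\Lambda)$ and $\delta>0$. Assume that
\begin{equation}\label{gap}
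u(x)-u(y)\le1-\delta\qquad\text{for all }x,y\in\overline{B(0,5)}\text{ with }|x-y|=1.
\end{equation}
Then $|\nabla u|\le1-\eps$ a.e.\ in $B(0,1)$, where
\[
\eps:=\min\left\{\frac\delta2,\ \frac1{50n},\ \frac1{4000\Lambda^2}\right\}.
\]
\end{prop}

\begin{proof}
Fix $z\in B(0,1)$. Writing $r=|x-y|$, define
\[
\Psi(x,y):=r-\eps\Big(r+r^2-\tfrac14|y-z|^2\Big)
\]
on the compact set $D:=\{(x,y):|y-z|\le3,\ r\le1\}\subset B(0,5)\times B(0,5)$. We claim that
\begin{equation}\label{claim}
u(x)-u(y)\le\Psi(x,y)\qquad\text{on }D.
\end{equation}
Taking $y=z$ then gives $u(x)-u(z)\le(1-\eps)|x-z|$ for $|x-z|\le1$. So $|\nabla u(z)|\le1-\eps$ whenever $u$ is differentiable at $z$, as required.

Suppose that \eqref{claim} fails, and let $(x,y)\in D$ be a point where $u(x)-u(y)-\Psi(x,y)$ attains its positive maximum. Put $b:=(y-z)/2$. Since $u$ is $1$-Lipschitz, we have $\Psi(x,y)<r$, that is,
\begin{equation}\label{b}
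|b|^2<r+r^2.
\end{equation}
In particular $r>0$ and $|y-z|<\sqrt8<3$. Also $r<1$, because $r=1$ would give $\Psi(x,y)\ge1-2\eps\ge u(x)-u(y)$ by \eqref{gap}. Thus $(x,y)$ is interior to $D$, and $\Psi$ is smooth near it. Note that \eqref{b} implies $|b|<r+\frac12$ and $|b|^2<2r$.

We compute $p$, $q$ and $A$ of Theorem~\ref{sums}. With $e:=(x-y)/r$,
\[
p=\big(1-\eps(1+2r)\big)e,\qquad q=p-\eps b.
\]
Since $|b|<r+\frac12$ and $r<1$, both vectors have length less than $1$, and both $p\cdot e$ and $q\cdot e$ are at least $1-5\eps$. Hence
\begin{equation}\label{pq}
1-10\eps\le|p|^2<1,\qquad 1-10\eps\le(q\cdot e)^2\le|q|^2<1.
\end{equation}
Denoting by $\xi^\perp$ the component of $\xi$ orthogonal to $e$, we have
\[
A(\xi,\zeta)=\frac{|p|}{r}\,\big|(\xi-\zeta)^\perp\big|^2-2\eps\big((\xi-\zeta)\cdot e\big)^2+\frac\eps2|\zeta|^2.
\]
Now $p^\perp=0$ and $|q^\perp|^2\le\eps^2|b|^2\le2\eps^2r$. Using \eqref{pq} and $\eps\le1/50$, we obtain
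\begin{equation}\label{A}
\begin{aligned}
A(e_i,e_i)&=\eps/2\qquad(i=1,\dots,n),\\
A(p,0)&=-2\eps|p|^2\le-\eps,\\
A(0,q)&\le2\eps^2-2\eps(1-10\eps)+\eps/2\le-\eps.
\end{aligned}
\end{equation}

Given $\kappa>0$, let $X,Y$ be the matrices of Theorem~\ref{sums}. Since $|p|,|q|<1$ and $Q$ is continuous, parts (2) and (3) of that theorem and Definition~\ref{visc} give $Q(p,X)\ge-\Lambda$ and $Q(q,Y)\le\Lambda$. Multiply these inequalities by $\sqrt{1-|p|^2}$ and $\sqrt{1-|q|^2}$ respectively, and subtract. By \eqref{pq},
\[
-2\Lambda\sqrt{10\eps}\le\tr X-\tr Y+\frac{Xp\cdot p}{1-|p|^2}-\frac{Yq\cdot q}{1-|q|^2}.
\]
We bound the right side by applying Theorem~\ref{sums}(1) to the vectors $(e_i,e_i)$, $(p,0)$ and $(0,q)$. As $p$, $q$ and $A$ do not depend on $\kappa$, we may then let $\kappa\to0$. By \eqref{A} and \eqref{pq},
\[
-2\Lambda\sqrt{10\eps}\le\sum_{i=1}^nA(e_i,e_i)+\frac{A(p,0)}{1-|p|^2}+\frac{A(0,q)}{1-|q|^2}\le\frac{n\eps}2-\frac15.
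\]
By the choice of $\eps$, the left side is at least $-\frac1{10}$ and the right side is at most $\frac1{100}-\frac15$. This contradiction proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (b). By Remark~\ref{comments}(1), $\varphi$ is spacelike displacing in $\Omega_c$ whether or not $\Omega$ is convex. Let $u$ be a minimizer given by Proposition~\ref{min}. Since $h$ is locally bounded, Lemma~\ref{minvisc} shows that for every ball $B\Subset\Omega_c$ there is $\Lambda$ with $u\in\V(B,\Lambda)$.

\smallskip
\emph{Step 1: there are no light segments.} Suppose that, for some unit vector $e$ and some $\ell>0$, the line $\gamma(t)=x_0+te$ satisfies $\gamma([0,\ell])\subset\Omega_c$ and $u(\gamma(\ell))=u(x_0)+\ell$. Let $J$ be the component of the open set $\gamma^{-1}(\Omega_c)$ containing $0$, and let
\[
T:=\{t\in J:u(\gamma(t))=u(x_0)+t\}.
\]
The function $t-u(\gamma(t))$ is continuous and nondecreasing on $J$. Hence $T$ is an interval, closed in $J$, which contains $[0,\ell]$. We show that $T=J$.

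Suppose that $\tau:=\sup T$ belongs to $J$. Choose $\rho>0$ with $B:=B(\gamma(\tau),2\rho)\Subset\Omega_c$, and choose $t_0,t_1\in T$ with $\tau-\rho<t_0<t_1<\tau$. Put $y_0=\gamma(t_0)$ and $y=\gamma(t_1)$. Then $B(y,\rho)\Subset B$ and
\[
u(\gamma(\tau))-u(y)=|\gamma(\tau)-y|\in(0,\rho).
\]
By Lemma~\ref{cone} there is $x\in\partial B(y,\rho)$ with $u(x)-u(y)=\rho$. Therefore
\[
|x-y|+|y-y_0|=u(x)-u(y_0)\le|x-y_0|.
\]
Equality in the triangle inequality forces $x=\gamma(t_1+\rho)$. So $t_1+\rho\in T$, although $t_1+\rho>\tau$. This proves $\sup T=\sup J$. The same argument for $-u$ and $-e$ gives $\inf T=\inf J$, and thus $T=J$.

Since $u$ is bounded, so is $J$. Its endpoints are mapped by $\gamma$ to distinct points $x_1,x_2\in\partial\Omega$. The open segment between them lies in $\Omega_c$, and $|\varphi(x_1)-\varphi(x_2)|=|x_1-x_2|$ by continuity. This contradicts the assumption on $\varphi$. We conclude that $|u(x)-u(y)|<|x-y|$ for any two distinct points of a ball contained in $\Omega_c$.

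\smallskip
\emph{Step 2: $u$ is a weak solution.} Given $x_0\in\Omega_c$, choose $\rho>0$ with $B(x_0,6\rho)\Subset\Omega_c$. The function $\rho^{-1}u(x_0+\rho\,\cdot)$ belongs to $\V(B(0,6),\Lambda)$ for some $\Lambda$. By Step 1 and compactness, it satisfies \eqref{gap} for some $\delta>0$. Proposition~\ref{grad} gives $\eps>0$ such that
\begin{equation}\label{strict}
|\nabla u|\le1-\eps\qquad\text{a.e.\ in }B(x_0,\rho).
\end{equation}
Thus $|\nabla u|$ is bounded away from $1$ on compact subsets of $\Omega_c$. For $v\in C^\infty_c(\Omega_c)$ and small $|t|$ we then have $u+tv\in\X_\varphi$. By dominated convergence we may differentiate $\I(u+tv)$ at $t=0$ under the integral sign, and \eqref{weak} follows.

\smallskip
\emph{Step 3: $u$ is spacelike.} Keep $x_0,\rho,\eps$ as in \eqref{strict}. Equation \eqref{weak} reads $\dv DF(\nabla u)=f$, where $f:=nH(\cdot,u)$ is bounded on $B(x_0,\rho)$. Fix $i$ and $0<t<\rho/2$. The difference quotient $u_t(x):=(u(x+te_i)-u(x))/t$ weakly solves $\dv(a_t\nabla u_t)=\dv(f_te_i)$ in $B(x_0,\rho/2)$, where
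\begin{align*}
a_t(x)&:=\int_0^1D^2F\big((1-\sigma)\nabla u(x)+\sigma\nabla u(x+te_i)\big)\de\sigma,\\
f_t(x)&:=\int_0^1f(x+\sigma te_i)\de\sigma.
\end{align*}
By \eqref{strict}, the eigenvalues of $a_t$ lie in $[1,\eps^{-3/2}]$. Moreover $|u_t|\le1$, and $f_t$ is bounded independently of $t$. Theorem~\ref{dgn} therefore bounds $u_t$ in $C^{0,\alpha}(B(x_0,\rho/4))$ uniformly in $t$. Letting $t\to0$, we find that $u$ is $C^{1,\alpha}$ near $x_0$, and then $|\nabla u(x_0)|<1$ by \eqref{strict}. Since $u$ vanishes at infinity by Lemma~\ref{space}, (a) is proved.

\smallskip
Conversely, let $u$ be a spacelike weak solution. Then $w:=u$ belongs to $\X$ and has trace $\varphi$. Let $x,y\in\partial\Omega$ be distinct points such that the open segment between them lies in $\Omega_c$. Since $u$ is continuous on $\overline{\Omega_c}$, the mean value theorem gives a point $\xi$ of that open segment with
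\[
|\varphi(x)-\varphi(y)|=|\nabla u(\xi)\cdot(x-y)|<|x-y|.
\]
Hence (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $\psi(x):=\min_{y\in\partial\Omega}\big(\varphi(y)+|x-y|\big)$ is a $1$-Lipschitz extension of $\varphi$ to $\R^n$. Let $\theta(x):=(R-|x|)^+$, with $R$ so large that $\theta\ge|\varphi|$ on $\partial\Omega$. Then $w:=\max\{-\theta,\min\{\psi,\theta\}\}$ is $1$-Lipschitz, has compact support, and equals $\varphi$ on $\partial\Omega$. So condition (b) of Theorem~\ref{main} is satisfied.
\end{proof}

\end{document}
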